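# Every persistence module is the homology of a point cloud in ℝ³

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchet and Escolar realized one infinite family of indecomposable two-parameter persistence modules by Vietoris–Rips complexes in ℝ³. We show that every module on a finite two-dimensional grid, over ℤ or a prime field, is realized exactly by the function-Rips bifiltration of a finite subset of ℝ³. The same holds for the degree-Rips bifiltration. The realizations exist in every positive homological degree and are stable under noise. For first homology, ambient dimension three is optimal. Consequently, every such module over a prime field occurs as a summand, on a suitable grid, in large random samples. The construction also shows that every finitely presented group is the fundamental group of a Rips complex in ℝ³, which answers two questions of Adamaszek, Frick and Vakili in the negative.

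## 1. Introduction

For a finite Euclidean set X, the complex Rips(X;r) consists of the subsets of diameter at most r. We study two standard multiparameter filtrations.

- For f: X→ℝ^q, the *function-Rips filtration* is Rips(X,f)_{a,r} = Rips({x : f(x)≤a}; r).
- The *degree-Rips bifiltration* DRips(X)_{θ,r} is the subcomplex of Rips(X;r) induced on those x that have at least θ points of X, counting x, within distance r.

Throughout, Λ is ℤ or a prime field. A *module* on a poset is a functor to finitely generated Λ-modules, or to finite-dimensional vector spaces over a stated field. We write [m]={0,…,m}.

### Previous results

Every finitely presented multiparameter module over Λ is the homology of an abstract multifiltered complex. This is due to Carlsson and Zomorodian [CZ] and to Harrington, Otter, Schenck and Tillmann [HOST]. It holds in positive degrees and fails in degree zero, even up to summands [BBOS]. For point clouds of fixed ambient dimension, the best results I know are the following.

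1. Buchet and Escolar [BE] realize a particular family M(d,0) of indecomposables on the 2×5 grid as H₁ of Rips complexes in ℝ³, stably under noise. Their two rows come from two different point clouds, so the diagram is not one of the standard bifiltrations.
2. Alonso, Kerber and Skraba [AKS] prove that many standard bifiltrations of Poisson samples are, with high probability, not interval decomposable. Their construction guarantees indecomposables of pointwise dimension 2.
3. For a single Rips complex, consider the projection to its *shadow*, the union of the convex hulls of its simplices. Chambers, de Silva, Erickson and Ghrist [CSEG] prove that in ℝ² it is an isomorphism on π₀ and π₁. Adamaszek, Frick and Vakili [AFV] prove that in ℝ³ it is surjective on π₁. They also realize every finitely presented group by a Rips complex in ℝ⁴. They expect the projection to be a π₁-isomorphism in ℝ³, and leave open both this and whether H₁ is always torsion-free there.

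### New results

Let P be a poset with a least element. A *P-graded presentation* is a finite group presentation in which every generator and relator has a grade in P, and each relator has grade at least that of each of its letters. Let W_p be the presentation 2-complex formed by the generators and relators of grade at most p.

**Theorem A.** There is an absolute constant c>0 with the following property. Let q≥0 and P=[0,∞)^q×[1,1+c]. For every P-graded presentation there are a finite set X⊂ℝ³, a function f: X→[0,∞)^q, and homotopy equivalences

$$\mathrm{Rips}(X,f)_p\longrightarrow W_p\qquad(p\in P)$$

that commute with the inclusions. In particular, every finitely presented module on P is isomorphic to H₁(Rips(X,f);Λ).

The grades are prescribed exactly and there are no extra summands. The number of points is at most cubic in the length of the presentation.

Every finite poset embeds in such a P. So over a prime field, Theorem A covers all modules on all the posets considered in [BE], whose closing question asks for realizations of all indecomposables on the tame grids. The restriction on the field is unavoidable, because homology over any field is obtained from homology over its prime field by extending scalars.

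**Corollary B.** Every finite connected 2-complex is homotopy equivalent to Rips(X;1) for some finite X⊂ℝ³. Hence every finitely presented group is the fundamental group of such a complex, H₁ can have torsion, and the shadow projection in ℝ³ need not be injective on π₁.

Let M be a module on [m]². A *stable realization of M in degree k in ℝ^D* consists of a finite X⊂ℝ^D, scales r₀<…<r_m, a tolerance ε>0, and one of the following:

- (*function type*) a function f: X→[m] such that (a,j)↦H_k(Rips(X,f)_{a,r_j}) is isomorphic to M;
- (*degree type*) thresholds θ₀>…>θ_m such that (a,j)↦H_k(DRips(X)_{θ_a,r_j}) is isomorphic to M.

We require this to remain true when each point is moved by at most ε in any Euclidean space containing ℝ^D.

**Theorem C.** For every k≥1, every module M on [m]² over Λ has stable realizations of both types in degree k in ℝ³. For k=1 and function type, one can take scales in [1,1+c] and tolerance c/(5(m+1)), independently of M.

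**Theorem D.** Let K be any field.

(a) Some module over K on the 3×3 grid is not a direct summand of H₁ of any nested family of planar Rips complexes. So dimension three is optimal for H₁.

(b) For every d≥1 there is an indecomposable module E_d over K on the 3×3 grid, of dimension 2d at the centre, with stable realizations of both types in ℝ² in every degree k≥1.

For the last result, let φ be a probability density on ℝ^D that is bounded above and below by positive constants on some cube. Take a Poisson process of intensity nφ and fix k≥1. Let ℋ_n be H_k of either its degree-Rips bifiltration or its function-Rips bifiltration with independent uniform function values in [0,1].

**Corollary E.** In each case below there is κ>0 such that, for all large n, the statement holds with probability at least 1−e^{−κn}.

(a) Let D≥3 and let M be a module on [m]² over a prime field. The restriction of ℋ_n to a suitable deterministic grid has a direct sum of at least κn copies of M as a summand.

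(b) Let D≥2 and d≥1, over any field. Then ℋ_n has an indecomposable summand of dimension at least 2d at some parameter.

### Method

We place three clusters of points along a triangular prism. Connected components of the graphs between clusters act as edges of a 2-complex, and triangles meeting all three clusters act as its faces.

Three clusters were used in [CSEG] for *quasi*-Rips complexes, where the edges between clusters may be chosen freely. Here the Euclidean metric determines them. The new ingredient is that two zigzag paths of unit segments can cross between two clusters without becoming connected. This lets us wire faces to edges arbitrarily.

## 2. Three topological lemmas

Write Cl(Γ) for the clique complex of a graph Γ. We use two standard facts. Deleting a vertex or an edge with contractible link preserves the homotopy type. By the gluing lemma, compatible homotopy equivalences induce a homotopy equivalence of adjunction spaces of CW pairs.

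Suppose the vertices of Γ are partitioned into *clusters* V₀,V₁,V₂, with indices modulo 3. A *cross edge* joins different clusters. Let B_i be the graph formed by the edges between V_i and V_{i+1} and their endpoints, so that B_i has no isolated vertices. A triangle is *rainbow* if it meets all three clusters. Call Γ *admissible* if:

- **(A1)** each Cl(Γ[V_i]) is contractible or empty;
- **(A2)** each B_i is a forest, and any two vertices with a common neighbour in B_i are adjacent in Γ;
- **(A3)** the rainbow triangles are pairwise vertex-disjoint.

Define a 2-complex Y(Γ) as follows. It has a vertex i for each nonempty V_i and an edge from i to i+1 for each component of B_i. For each rainbow triangle it has a triangle, attached along the components containing the three sides.

Each simplex of Cl(Γ) determines a cell of Y(Γ). Define π: Cl(Γ)→Y(Γ) by taking as i-th barycentric coordinate in that cell the total weight on V_i. Both Y(Γ) and π are natural for inclusions of admissible graphs.

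**Lemma 1.** If Γ is admissible, π is a homotopy equivalence.

*Proof.* By (A3), a simplex meeting all three clusters is a rainbow triangle. If a simplex meets exactly V_i and V_{i+1}, its cross edges form a complete bipartite subgraph of a forest, hence a star. So the simplex lies in the closed B_i-neighbourhood N[u] of some vertex u. By (A2), each N[u] is a simplex.

For a component C of B_i, let R_C be the union of the simplices N[u] with u∈C. We claim that R_C and its two parts induced on V_i and V_{i+1} are contractible.

This is clear if C is one edge. Otherwise take a leaf v of C, with neighbour w. Then w has another neighbour. The only maximal simplex of R_C containing v is N[w]. Thus the link of v is a nonempty simplex, both in R_C and in the part containing v. Deleting v gives the corresponding complexes for C−v, and the claim follows by induction.

Now Cl(Γ) is built from the disjoint complexes Cl(Γ[V_i]) by attaching each R_C along its two parts and then attaching the rainbow triangles. The map π sends the cluster complexes to points. It sends R_C and its two parts to an interval and its endpoints, and it identifies the rainbow triangles with the 2-cells. The gluing lemma finishes the proof. ∎

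The next lemma uses an argument of Attali, Lieutier and Salinas [ALS].

**Lemma 2.** If a finite Euclidean set S is within Hausdorff distance 1/20 of a nonempty compact convex set, then Rips(S;r) is contractible for every r≥1.

*Proof.* Add the missing edges one at a time in order of nondecreasing length, taking clique complexes. Let xy be the edge being added, with length ℓ>1 and midpoint o. By convexity, some z∈S has |z−o|≤1/10. This z is a common neighbour of x and y.

Any common neighbour w is within ℓ of both x and y, so |w−o|≤√3ℓ/2. Hence |w−z|≤√3ℓ/2+1/10<ℓ. The link of xy is therefore a cone with apex z, and adding xy preserves the homotopy type. The process ends with a full simplex. ∎

A *three-vertex complex* has vertices 0,1,2, edges of *type i* from i to i+1, and triangles that are each attached along one edge of each type. It is *P-graded* if its cells have grades in P, the vertices have the least grade, and each triangle has grade at least that of each side. Let Y_p be the subcomplex of cells of grade at most p.

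**Lemma 3.** For every P-graded presentation there is a P-graded three-vertex complex Y with homotopy equivalences Y_p→W_p commuting with inclusions. It has a triangle of least grade, and its size is linear in the length of the presentation.

*Proof.* Cut each relator of length greater than three into triangles by diagonals. Treat the diagonals as new generators, and give all the new cells the grade of that relator. Pad shorter relators to length three with the letter 1. These operations change the spaces W_p only by compatible homeomorphisms.

Start Y with a base triangle of least grade. Its sides b₀,b₁,b₂ have types 0,1,2 and are labelled 1. For each generator x, add the following at the grade of x:

- edges x₀,…,x₅, where x_j has type j mod 3 and is labelled x for even j and x⁻¹ for odd j;
- five auxiliary triangles with sides x_j, x_{j+1}, b_{j+2}, for 0≤j≤4 (the index of b is taken modulo 3).

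Each letter 1, x or x⁻¹ now labels exactly one edge of each type. For each relator y₀y₁y₂, add at its grade a triangle whose side of type i has label y_i.

Map each edge to the loop given by its label, and map the base triangle to the base point. The boundary of an auxiliary triangle reads xx⁻¹ cyclically, so the map extends over that triangle with image in the circle x.

Without its relator triangles, Y_p collapses onto the base triangle together with the edges x₀: remove x₅,…,x₁ in turn, each with one auxiliary triangle. So this part of Y_p maps by a homotopy equivalence to the 1-skeleton of W_p. Attaching the relator triangles on both sides preserves the equivalence. The map was defined once on Y, so it commutes with inclusions. ∎

## 3. The point configuration

Fix 0<h≤1/100 and put

$$L=\sqrt{1-h^2},\qquad \tau=\frac{h^2}{2L},\qquad \sigma=\sqrt{\frac{h^2}{2}-\frac{\tau^2}{4}}.$$

Then 0<τ<h² and 0<σ<3h/4. Since 2Lτ=h², we have

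$$\begin{aligned}(L+\tau)^2&=1+\tau^2,&(L-\tau)^2&=1-2h^2+\tau^2,\\ \sigma^2+(L+\tau/2)^2&=1,&\sigma^2+(L-\tau/2)^2&=1-h^2.\end{aligned}\tag{1}$$

**The crossing.** Consider the two paths

(−h,0,L), (0,0,0), (h,0,L) and (0,−h,τ), (0,0,L+τ), (0,h,τ).

Their edges have length 1, and seen from above they cross. By (1), a low point of one path and a high point of the other are at distance √(1+τ²)>1.

The Rips complex of these six points at scale 1 is the suspension of two disjoint edges, so it is homotopy equivalent to a circle. Its shadow is a union of two convex quadrilaterals with a common diagonal, so it is contractible. This is already a counterexample to π₁-injectivity of the shadow projection. Our configuration consists of three arrays of such crossings.

### Coordinates

Let v₀,v₁,v₂ be a horizontal equilateral triangle of side 1 centred at the origin, and let e be the vertical unit vector. Put g_i=v_{i+1}−v_i, and let ν_i be the horizontal outward unit normal of that side. Define

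$$u_i=L\nu_i+hg_i,\qquad n_i=Lg_i-h\nu_i.$$

The frame (u_i,e,n_i) is orthonormal. Each pair (u_i,n_i) is obtained from (ν_i,g_i) by the same rotation. Hence

$$v_{i+1}=v_i+hu_i+Ln_i,\qquad \langle u_{i\pm1},n_i\rangle=\pm\sqrt3/2.\tag{2}$$

Write [x,y,z]_i = v_i+xu_i+ye+zn_i.

### The points

Let Y be a finite three-vertex complex. Number its triangles μ=1,2,…, and number its edges of each type λ=1,2,…. Let N≥1 bound all these numbers. For each i, *slab i* consists of the following points.

- **Rows.** Each triangle μ has a row indexed by 0≤s≤2N. Its points are [sh,2μh,0]_i for even s and [sh,2μh,L]_i for odd s.
- **Columns.** Each edge λ of type i has a column indexed by 1≤t≤2N+1. Its points are [2λh,th,τ]_i for odd t and [2λh,th,L+τ]_i for even t, with the following exception.
- **Contacts.** If λ is a side of μ, the point t=2μ of column λ is instead the *contact point* [2λh+σ, 2μh, L+τ/2]_i.

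Points with third coordinate 0 or τ are *low* and belong to V_i. The others are *high* and belong to V_{i+1}.

By (2), the points s=0 and s=1 of row μ are v_i+2μhe and v_{i+1}+2μhe. We call these *corners*. Each corner lies in two slabs and is counted once.

Finally, add to V_i the *padding points* v_i+αu_{i−1}+βu_i+ye with α,β,y∈{h,2h,…,(2N+1)h}. They belong to no slab. There are O(N³) points in total.

By (2), every point of V_i has the form

$$v_i+\alpha u_{i-1}+\beta u_i+ye+w,\qquad \alpha,\beta,y\in[0,(2N+1)h],\quad |w|\le\tau,\tag{3}$$

where α≥h unless the point is in slab i, and β≥h unless it is in slab i−1. The triples (α,β,y) of different points differ by at least h/4 in some entry. So the points are distinct, and they stay distinct under the much smaller motions used below.

Call a pair of points a *bar* if they are consecutive in a row, consecutive in a column, or consist of the contact point of (λ,μ) and the point s=2λ of row μ in the same slab. A bar of the last kind is a *contact bar*.

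**Lemma 4.** Bars have length 1. Every other pair of points from different clusters has squared distance at least 1+τ².

*Proof.* First take a low and a high point of the same slab. Let Ah and Bh be the differences, low minus high, of their first two coordinates, ignoring the shift σ of a contact point. Call a column point *ordinary* if it is not a contact point. The identities (1) give the following table.

| Low point | High point | Parities of A, B | Squared distance minus 1 |
|---|---|---|---|
| row | row | odd, even | (A²+B²−1)h² |
| column | ordinary column | even, odd | (A²+B²−1)h² |
| row | ordinary column | even, even | (A²+B²)h²+τ² |
| column | row | odd, odd | (A²+B²−2)h²+τ² |
| column | contact | even, odd | Ah(Ah−2σ)+(B²−1)h² |
| row | contact | even, even | Ah(Ah−2σ)+B²h² |

For even A≠0 we have Ah(Ah−2σ)≥h², because σ<3h/4. So each entry is either zero or at least τ², and it is zero exactly for bars.

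Now take x∈V_i and x′∈V_{i+1}, not both in slab i. In the form (3), let α be the coefficient of u_{i−1} in x and β′ the coefficient of u_{i+1} in x′. Then α+β′≥h. By (2),

$$|x'-x|\ge\langle x'-x,n_i\rangle\ge L+\tfrac{\sqrt3}{2}(\alpha+\beta')-2\tau\ge1+\tfrac{\sqrt3}{2}h-3h^2\ge1+\tfrac h2.$$

The square of the right side exceeds 1+τ². ∎

We record four properties of the configuration.

- **(P1)** The bars between V_i and V_{i+1} form a forest with one tree for each edge λ of type i. This tree consists of column λ and the rows, in slab i, of the triangles containing λ. Each such row is attached by one contact bar. Every point lies on at most three bars in total.
- **(P2)** Two points with a common neighbour in this forest are within 2h+τ of each other.
- **(P3)** The rainbow triangles of bars are exactly the corner triples, one for each triangle of Y. Indeed, each vertex of a rainbow triangle lies in two slabs and so is a corner.
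- **(P4)** Every subset of V_i containing its padding points is within Hausdorff distance 3h of a convex set, namely the parallelepiped given by (3) with w=0.

The lengths of the bars can be adjusted independently, over a range that does not depend on Y.

**Lemma 5.** For every h and η>0 there is c>0, independent of Y, such that any assignment of lengths in [1,1+c] to the bars can be attained by moving each point by at most η.

*Proof.* Keep fixed the padding points, the low column points, the row points with even s≥4, and the corners in V₀. Place the other points in four rounds:

1. the corners in V₁;
2. the corners in V₂;
3. the row points with s=2;
4. the remaining points, all of which are high.

No bar joins two fixed points or two points of the same round. For each point, consider its bars to points already placed. We check that their direction vectors are linearly independent.

In rounds 1 and 3 there is one such bar. In round 2 there are two sides of an equilateral triangle. In round 4 the vectors, in slab coordinates, are one of the following:

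- (±h,0,L), for a row point;
- (0,±h,L), for an ordinary column point;
- (σ,±h,L−τ/2) and (σ,0,L+τ/2), for a contact point. Their determinant is ±2hστ≠0.

Up to isometry only five local configurations occur, and they depend only on h. The implicit function theorem therefore gives C≥1 and ε₀>0, depending only on h, with the following property. Suppose the earlier neighbours of a point have moved by at most ε≤ε₀, and the required lengths are within ε of 1. Then these lengths can be attained by moving the point by at most Cε.

Choose c with C⁴c≤min(η,ε₀). By induction, the points of round j move by at most C^j c. ∎

## 4. Proofs of Theorem A and Corollary B

Put γ=√(1+τ²)−1, so that γ<h⁴. Apply Lemma 5 with η=γ/4, and decrease the resulting constant c=c(h) so that c≤γ/4. After any adjustment given by that lemma, every cross pair that is not a bar has length at least

$$1+\gamma/2\ge1+2c.\tag{4}$$

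The constant of Theorem A is c(1/100). The following argument works for every h, with c=c(h).

Given a graded presentation, take Y from Lemma 3 and build its configuration. Assign *owners* as follows. An edge of Y owns the points and bars of its column. A triangle owns the points and bars of its three rows, and also its three contact bars.

If a cell has grade (a,r), set f=a on its points and give its bars length r, using Lemma 5. Set f=0 on the padding points. This defines X and f.

Fix p∈P and let Γ_p be the 1-skeleton of Rips(X,f)_p. By (4), all its cross edges are bars. Every bar has an endpoint with the same owner as the bar. Its other endpoint has either that owner or an owner of smaller or equal grade. Consequently,

> the cross edges of Γ_p are exactly the bars owned by cells of Y_p.

By (P1), the components of B_i in Γ_p correspond to the edges of type i in Y_p. Each consists of a whole column and the rows of the incident triangles of Y_p. By (P3), the rainbow triangles correspond to the triangles of Y_p.

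Every point has moved by less than h. Thus (P4) and Lemma 2 give (A1), since 4h<1/20. Properties (P1) and (P2) give (A2), and (P3) gives (A3). So Γ_p is admissible and Y(Γ_p)=Y_p, compatibly with inclusions. Lemmas 1 and 3 give the required equivalences

$$\mathrm{Rips}(X,f)_p\longrightarrow Y_p\longrightarrow W_p.$$

Now let M be a finitely presented module on P. Choose a presentation with integer coefficients, by lifting coefficients if Λ is finite and clearing denominators if Λ=ℚ. Replace each relation Σ n_x x by the word ∏ x^{n_x}, at the same grade. Cellular homology gives H₁(W_p;Λ)≅M_p, naturally in p. This proves Theorem A. ∎

For Corollary B, recall that a finite connected 2-complex is homotopy equivalent to a presentation complex. Apply Theorem A with q=0 and all grades equal to 1. The shadow is a compact polyhedron in ℝ³, so its H₁ is torsion-free by Alexander duality. When the fundamental group is ℤ/2, the projection therefore cannot be a π₁-isomorphism. It is surjective by [AFV], so it is not injective. ∎

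**Remark.** Some bound on the range of scales in Theorem A is necessary. By Jung's theorem, the inclusion Rips(X;1)⊂Rips(X;√(3/2)) in ℝ³ factors through the Čech complex of radius √(3/8). That complex is homotopy equivalent to a union of balls, so its H₁ is torsion-free. The constant module ℤ/2 is therefore not realizable on [1,√(3/2)].

## 5. Proof of Theorem C

A module on a finite poset is finitely presented. As in Section 4, choose a three-vertex complex Y, graded by [m]², with H₁(Y;Λ)≅M. Put

$$\delta=\frac{c}{m+1},\qquad r_j=1+(j+\tfrac12)\delta.$$

Use the construction of Section 4, giving a cell of grade (a,j) the function value a and the bar length 1+jδ.

### Step 1: function type, k=1

Take h=1/100. Moving the points by at most δ/5 changes distances by less than δ/2. By this and (4), no cross edge changes at any scale r_j. The total displacement is still less than h, so the graphs remain admissible. Lemma 2 holds in any ambient dimension, so the homology is still M. This gives the stated tolerance.

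### Step 2: function type, all k

From now on choose h so small, depending on Y, that each cluster V_i lies within 1/100 of v_i. The clusters are then cliques at all scales r_j.

We suspend by adding antipodal pairs, as in the cross-polytope examples of [CSEG]. Choose distinct unit vectors ω₁,…,ω_{k−1} within 1/10 of e. For l≠l′ we have |ω_l±ω_{l′}|<2. So there is ρ∈(1/2,3/5) with ρ|ω_l±ω_{l′}|<1 for all l≠l′. Carry out the construction with c decreased so that 1+c<2ρ, and add the *suspension points* ±ρω_l with function value 0.

The distance from a suspension point to a cluster point is at most

$$\sqrt{(3/5)^2+1/3}+0.06+0.01<1.$$

So at each scale r_j, a suspension point is adjacent to every point except its antipode. Each complex is thus replaced by its join with k−1 copies of S⁰. The group H_k of this join is naturally H₁ of the original complex.

No pairwise distance equals any r_j. All the complexes are therefore unchanged by sufficiently small perturbations, and the realization is stable.

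### Step 3: degree type

Start from the configuration of Step 2. Give each cluster point x the weight w(x)=4^{m−f(x)}. Increase the weight of one padding point in each cluster so that all clusters have the same total weight Ω>4^m. Replace each cluster point x by w(x) copies, and keep the suspension points single.

Since no distance equals any r_j, the copies can be made distinct, and all points can be perturbed slightly, without changing any adjacency.

The number of points within r_j of a copy of x is Ω+2(k−1)+Σ_y w(y). The sum runs over the points y joined to x by a bar of length at most r_j, so it has at most three terms. Set

$$\theta_a=\Omega+2(k-1)+4^{m-a}.$$

Since 3·4^{m−a−1}<4^{m−a}, the copies of x are present at (θ_a,r_j) if and only if

> (∗) a bar of length at most r_j joins x to a point y with f(y)≤a.

The suspension points are always present, because Ω>4^m.

Identifying copies is a natural homotopy equivalence, since the link of a duplicate vertex is a cone. It therefore suffices to study the graph Γ′_{a,j} induced at scale r_j on the cluster points satisfying (∗).

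Every bar owned by a cell of Y_{a,j} lies in Γ′_{a,j}, because each endpoint witnesses (∗) for the other. Consider any other bar of length at most r_j. Its owner has function value greater than a and scale index at most j. There are two cases.

- **The owner is an edge.** Every point joined by a bar to its column is owned by that edge or by an incident triangle, and so has function value greater than a. No point of the column satisfies (∗), and the bar is absent.
- **The owner is a triangle.** Among the points of its rows, only the three endpoints of its contact bars can satisfy (∗). No bar joins two of these. So the bar can be present only if it is a contact bar whose column has function value at most a. That column also has scale index at most j, so it belongs to an edge of Y_{a,j}. The bar merely adds a leaf to the tree of that edge.

The clusters of Γ′_{a,j} are cliques, and they are nonempty because Y has a triangle of least grade. Hence Γ′_{a,j} is admissible and Y(Γ′_{a,j})=Y_{a,j}, compatibly with inclusions. Lemma 1 and the suspension isomorphism finish the proof. ∎

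## 6. Proof of Theorem D

### (a) An obstruction in the plane

Choose three distinct lines ℓ₁,ℓ₂,ℓ₃ in K². Define a module on [2]² as follows. Put K² at (0,0), (1,0) and (0,1). Put K²/ℓ₁, K²/ℓ₂ and K²/ℓ₃ at (2,0), (1,1) and (0,2). Put zero elsewhere, and use the identity and quotient maps.

Consider planar Rips complexes R₀,…,R₃ with R₀⊂R_i, and let S_i be their shadows. By the theorem of [CSEG] quoted in Section 1, the projections identify H₁(R_i;K) with H₁(S_i;K), compatibly with inclusions.

For a compact planar polyhedron S, Alexander duality identifies H₁(S;K) with the locally constant functions ℝ²∖S→K that vanish on the unbounded component. Inclusion of polyhedra corresponds to restriction of functions. So the kernel U_i of H₁(S₀;K)→H₁(S_i;K) is spanned by the indicator functions of those bounded components of ℝ²∖S₀ that lie in S_i.

The three kernels are thus spanned by subsets of one basis. It follows that

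$$U_3\cap(U_1+U_2)=(U_3\cap U_1)+(U_3\cap U_2).$$

This identity passes to direct summands of modules, and it fails for ℓ₁,ℓ₂,ℓ₃. ∎

### (b) Large indecomposables in the plane

**The module.** Let Z be the path with nodes x₀,…,x_{2d}, whose i-th arc joins x_{i−1} and x_i. Grade it by [2]²: even nodes have grade (0,1), odd nodes (1,0), odd arcs (1,2), and even arcs (2,1). Define E_d as the kernel of the augmentation,

$$(E_d)_p=\ker\big(H_0(Z_p;K)\to K\big).$$

The central space has basis y_i=x_{2i−1}−x_{2i−2} and z_i=x_{2i}−x_{2i−1}, for 1≤i≤d. The spaces at (0,1) and (1,0) inject into it, and they map isomorphically to the spaces at (0,2) and (2,0). The spaces at (1,2) and (2,1) are quotients of it. The remaining two spaces vanish.

An endomorphism of E_d is therefore determined by its action at the centre. There it preserves the two kernels and the two images

$$\langle y_i\rangle,\qquad\langle z_i\rangle,\qquad\langle y_i+z_i\rangle,\qquad\langle y_{i+1}+z_i: i<d\rangle.$$

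The first three force it to act by one matrix T on both the y_i and the z_i. If d=1, this matrix is scalar. For d≥2, let e₁,…,e_d be the standard basis, U=⟨e₁,…,e_{d−1}⟩, and Je_i=e_{i+1} for i<d. The fourth subspace gives TU⊂U and TJ=JT on U. Hence Te_i=J^{i−1}Te₁ for all i.

Suppose the last nonzero coordinate of Te₁ has index t≥2. Then Te_{d−t+1} has nonzero d-th coordinate, contradicting TU⊂U. So Te₁ is a multiple of e₁, and T is scalar. Thus End(E_d)=K and E_d is indecomposable.

**The realization.** Replace each node of Z by two points and a bar, all owned by that node. Replace each arc by three points and four bars, owned by that arc, that connect the two adjacent nodes. This gives a path with 10d+2 points.

Place its s-th point, for 0≤s≤10d+1, at (sh,0) for even s and (sh,L) for odd s. Add padding points (0,−h) and (0,L+h). For small h these points form two tiny clusters V₀ and V₁, and we set V₂=∅. The bars have length 1 and all other cross pairs are longer.

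Assign function values, bar lengths 1+jδ and scales r_j as in Section 5. For small δ, the lengths can be attained by moving the points slightly, one after another along the path. All other cross pairs then remain longer than r₂.

At the parameter (a,r_j), the components of B₀ correspond naturally to those of Z_{a,j}. By Lemma 1, the Rips complex is naturally equivalent to a graph on at most two vertices, with one parallel edge for each component. Its H₁ is (E_d)_{a,j}.

Step 2 of Section 5 applies with suspension points (0,1/2)±ρω_l, where the ω_l are near (1,0). This gives stable realizations of function type in every degree k≥1.

For degree type, use the weights and thresholds of Step 3. No point of a node with function value greater than a satisfies (∗). For an arc with function value greater than a, only its two outer points can satisfy (∗), and no bar joins these two. So the only additional bars are leaves attached to nodes of Z_{a,j}. The components of B₀, and hence the homology, are unchanged. ∎

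## 7. Proof of Corollary E

We use the planting argument of [AKS]. Take a stable realization X of the appropriate type, from Theorem C for (a) and from Theorem D(b) for (b), and view it in ℝ^D. Decrease its tolerance ε so that the ε-balls around its points are disjoint. Choose a cube Q whose interior contains the closed (r_m+ε)-neighbourhood of X.

For large n, the cube on which φ is controlled contains at least κ₁n disjoint translates of n^{−1/D}Q, where κ₁>0 is a constant. Call a translate *good* if it contains exactly one sample point in each scaled ε-ball and no other sample point. For function type, also require the point corresponding to x to have function value in (f(x)/(m+1), (f(x)+1)/(m+1)].

These events are independent. Each has probability at least a constant κ₂>0, since the relevant Poisson means are bounded above and below independently of n. By Chernoff's bound, at least κ₁κ₂n/2 translates are good, except with exponentially small probability.

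Restrict to the scales n^{−1/D}r_j and to the function thresholds (a+1)/(m+1), or the degree thresholds θ_a. At these scales the points of a good translate are adjacent to no other sample points. Each good translate therefore contributes the realized module as a direct summand. This proves (a).

For (b), note that ℋ_n is determined by its values on a finite grid, so it is a finite direct sum of indecomposables. Its restriction to our 3×3 grid has E_d as a summand. By the Krull–Schmidt theorem, E_d is a summand of the restriction of one of those indecomposables. That indecomposable has dimension at least 2d at the centre of the grid. ∎

## 8. What remains open

The constant c is very small and I have not tried to optimize it. The theorems make no claim about the homology outside the stated scale range or grid. Theorem D(a) concerns H₁ only, and I do not know whether planar point clouds realize every module in some degree k≥2.

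## References

- **[AFV]** M. Adamaszek, F. Frick, A. Vakili, *On homotopy types of Euclidean Rips complexes*, Discrete Comput. Geom. 58 (2017); arXiv:1602.04131.
- **[AKS]** Á. J. Alonso, M. Kerber, P. Skraba, *Probabilistic analysis of multiparameter persistence decompositions into intervals*, SoCG 2024; arXiv:2403.11939.
- **[ALS]** D. Attali, A. Lieutier, D. Salinas, *Vietoris–Rips complexes also provide topologically correct reconstructions of sampled shapes*, Comput. Geom. 46 (2013).
- **[BBOS]** U. Bauer, M. B. Botnan, S. Oppermann, J. Steen, *On the additive image of 0th persistent homology*, arXiv:2501.09132.
- **[BE]** M. Buchet, E. G. Escolar, *Realizations of indecomposable persistence modules of arbitrarily large dimension*, SoCG 2018; arXiv:1803.05722.
- **[CSEG]** E. W. Chambers, V. de Silva, J. Erickson, R. Ghrist, *Vietoris–Rips complexes of planar point sets*, Discrete Comput. Geom. 44 (2010), 75–90.
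- **[CZ]** G. Carlsson, A. Zomorodian, *The theory of multidimensional persistence*, Discrete Comput. Geom. 42 (2009).
- **[HOST]** H. A. Harrington, N. Otter, H. Schenck, U. Tillmann, *Stratifying multiparameter persistent homology*, SIAM J. Appl. Algebra Geom. 3 (2019).
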